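\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\nc}{\newcommand}
\nc{\C}{\mathbb{C}}
\nc{\Z}{\mathbb{Z}}
\nc{\Gm}{\mathbb{G}_{\mathrm m}}
\nc{\g}{\mathfrak{g}}
\nc{\ts}{\mathfrak{t}}
\nc{\X}{\mathfrak{X}}
\nc{\disc}{\mathfrak{d}}
\nc{\A}{\mathscr{A}}
\nc{\tA}{\widetilde{\mathscr{A}}}
\nc{\B}{\mathcal{B}}
\nc{\D}{\mathscr{D}}
\nc{\SE}{\mathscr{E}}
\nc{\SF}{\mathscr{G}}
\nc{\SK}{\mathscr{K}}
\nc{\SL}{\mathscr{L}}
\nc{\M}{\mathscr{M}}
\nc{\N}{\mathscr{N}}
\nc{\CO}{\mathscr{O}}
\nc{\SP}{\mathscr{P}}
\nc{\SQ}{\mathscr{Q}}
\nc{\W}{\mathscr{W}}
\nc{\Fr}{\mathcal{F}}
\nc{\h}{\hbar}
\nc{\eps}{\varepsilon}
\nc{\ysq}{\mathbf{y}^2}
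\nc{\reg}{\mathrm{reg}}
\nc{\good}{\mathrm{good}}
\nc{\coh}{\mathrm{coh}}
\nc{\opp}{\mathrm{opp}}
\nc{\Hilb}{\mathrm{Hilb}}
\nc{\iso}{\xrightarrow{\ \sim\ }}
\nc{\shom}{\mathscr{H}\!\mathit{om}}
\nc{\send}{\mathscr{E}\!\mathit{nd}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Microlocalization by removal of poles]
{Microlocalization of rational Cherednik algebras by removal of poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Kashiwara--Rouquier equivalence between modules
over the rational Cherednik algebra of $S_n$ and modules over a quantization of
$\Hilb^n\C^2$, under their original conditions on the parameter. The main step
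shows that certain sections of quantized line bundles have no poles, because
the Laplacian acts nilpotently on them.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The symmetric power $\C^{2n}/S_n$ is resolved by the Hilbert scheme
$X=\Hilb^n\C^2$, and it is quantized by the spherical subalgebra $eH_ce$ of the
rational Cherednik algebra $H_c$. Kashiwara and Rouquier \cite{KR} defined a
sheaf of algebras $\tA_c$ that quantizes $X$. Under a condition on $c$, they
proved that good $\tA_c$-modules with F-action are equivalent to finitely
generated $eH_ce$-modules, and they deduced a similar statement for $H_c$
\cite[Theorems 4.9 and 4.10]{KR}. We give a simpler proof of both theorems,
with the same hypotheses and in the same analytic setting.

\smallskip
As in the theorem of Beilinson and Bernstein \cite{BB}, the equivalence follows
once one can translate back and forth between $c$ and $c+1,c+2,\ldots$ by means
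of global sections. The difficulty is to realize the four spaces
\begin{equation}\label{eq:four}
eH_ce,\qquad eH_ce_{\det},\qquad e_{\det}H_ce,\qquad e_{\det}H_ce_{\det}
\end{equation}
as global sections of quantized line bundles on $X$, compatibly with products.

\bigskip
Several approaches are known. The one in \cite{KR} treats the spaces
\eqref{eq:four} in turn. It uses the holonomic module of Hotta and Kashiwara
\cite{HK}, the theorems of Gan and Ginzburg on the almost commuting variety
\cite{GG}, a set of generators of $eH_ce$, the shift isomorphism
$e_{\det}H_ce_{\det}\simeq eH_{c-1}e$, and a reduction of $\D$-modules to rank
two.

Gordon and Stafford \cite{GS} had obtained a version for $\Z$-algebras from
Haiman's work on the $n!$ theorem \cite{Ha}. Ginzburg, Gordon and Stafford
\cite{GGS} replaced that input by \cite{GG} and a theorem of Gabber on reflexive
hulls. The passage from $\Z$-algebras to sheaves is carried out by Braden,
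Proudfoot and Webster \cite{BPW}.

McGerty and Nevins \cite{MN1,MN2} combine a derived equivalence with a vanishing
theorem along Kirwan--Ness strata, and recover a slightly weaker statement.
Losev \cite{Lo} treats all cyclotomic Cherednik algebras by means of Procesi
bundles and category $\mathcal O$.

\bigskip
Our proof uses none of these tools, and it treats the four spaces
\eqref{eq:four} at once. Let $U\subset X$ be the open set of $n$ points with
distinct first coordinates. Dunkl operators turn the elements of \eqref{eq:four}
into sections over $U$, and these sections are killed by a power of the
commutator with the Laplacian. Suppose that one of them has a pole, and look at
the first power of $\h$ at which a pole occurs. The polar part of that
coefficient is an object of commutative geometry, and it vanishes for two
reasons.
\begin{itemize}
\item Away from the exceptional divisor, the flow $(x,y)\mapsto(x+2ty,y)$ of the
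Laplacian is transverse to $X\setminus U$, and a transverse derivative cannot
kill a pole.
\item Along the exceptional divisor, a polar part gives sections of negative
line bundles on $\mathbb P^1$.
\end{itemize}
The only identities between differential operators that we need are the two
classical descriptions of the Calogero--Moser operator.

\smallskip
The first of these two arguments has precedents. It is close to the classical
proof, usually attributed to Berezin, that a quantum integral of the
Calogero--Moser operator has a polynomial symbol. Berest and Chalykh \cite{BC}
construct shift operators from ad-nilpotency. In work on the quadric cone,
Slipper \cite[\S\,5]{Sl} lifts the injectivity of a Hamiltonian derivation on
polar parts to that of the commutator with a Laplacian. Commutators with the
Laplacian also serve in \cite[Proposition 4.2]{KR} to extend the action of
$e_{\det}H_ce$, after the other three actions have been built. What is new here
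is Proposition~\ref{prop:ext}, which also crosses the exceptional divisor and so
makes those constructions unnecessary.

\bigskip
The paper has three further sections. In \S\,\ref{sec:W} we prove a criterion
for affinity. Its method is that of \cite{BB} and \cite[\S\,2.6]{KR}, and we
include the proof for completeness. In \S\,\ref{sec:H} we express the spaces
\eqref{eq:four} by differential operators on an open subset of
$\mathfrak{gl}_n\times\C^n$. In \S\,\ref{sec:Hilb} we remove the poles
(\S\,\ref{sec:ext}) and deduce the main theorems (\S\,\ref{sec:main}). From
\cite{KR} we take only the construction of the objects that appear in the
statements.

\section{Modules with F-action}\label{sec:W}

\subsection{Notations and recollections}

\subsubsection{}\label{sec:basic}
Manifolds are complex and carry the classical topology. A \emph{W-algebra} on a
symplectic manifold $X$ is a sheaf $\A$ of $\C((\h))$-algebras which, in local
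symplectic coordinates $(x,\xi)$, is isomorphic to $\CO_X((\h))$ with the product
$\sum_\alpha\frac{\h^{|\alpha|}}{\alpha!}\,\partial_\xi^\alpha a\,
\partial_x^\alpha b$.
It has a subalgebra $\A(0)$, locally $\CO_X[[\h]]$, and a symbol map
$\sigma\colon\A(0)\to\CO_X$. We put
$$\eps=\h^{1/2},\qquad \tA=\A[\eps],\qquad \tA(0)=\A(0)[\eps].$$
A \emph{lattice} in an $\tA$-module is a coherent $\tA(0)$-submodule that
generates it. A module is \emph{good} if it has a lattice on every relatively
compact open subset.

We use the following basic facts on formal deformations \cite[\S\,1.2]{KS}. The
sheaves of rings $\tA(0)$ and $\tA$ are noetherian. In particular they are
coherent, and a filtrant family of coherent submodules of a coherent module is
locally stationary. A coherent $\tA(0)$-module is $\eps$-adically complete, has
no higher cohomology on Stein open subsets, and satisfies Nakayama's lemma with
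respect to $\eps$.

\subsubsection{}
Let $\Gm=\C^\times$ act on $X$ by automorphisms $T_t$. An \emph{F-action} (of
exponent $2$) on $\A$ is a lift of this action to isomorphisms of $\C$-algebras
$\Fr_t\colon T_t^{-1}\A\to\A$, holomorphic in $t$, with $\Fr_t(\h)=t^2\h$. We set
$\Fr_t(\eps)=t\eps$. An F-action on an $\tA$-module $\M$ is a compatible lift to
$\M$. It is required to be holomorphic in the following sense: locally,
$\Fr_t(s)$ is a finite sum $\sum a_i(t)s_i$ with $a_i(t)\in\tA$ holomorphic in
$t$.

Good modules with F-action form an abelian category $\Mod_F^\good(\tA)$. We write
$$\Gamma_F(\M)=\Hom_{\Mod_F^\good(\tA)}(\tA,\M)$$
for the space of invariant global sections.

\subsubsection{}\label{sec:av}
Let $\Omega\subset X$ be an open subset such that
\begin{equation}\label{eq:contract}
T_t\Omega\subset\Omega\ \text{ for }0<|t|\le1,\qquad
\textstyle\bigcup_tT_t\Omega=X.
\end{equation}
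For $\M\in\Mod^\good_F(\tA)$ and $s\in\Gamma(\Omega,\M)$, put
$$\av(s)=\frac1{2\pi\sqrt{-1}}\int_{|t|=1}\Fr_t(s)\,\frac{dt}t.$$
Locally, the integrand is a holomorphic function with values in a Fr\'echet
space. Indeed, the sections of a lattice on a small Stein open subset $X'$ form a
quotient of some $\CO(X')[[\eps]]^N$, and the kernel is closed, by Cartan's
closure theorem applied order by order in $\eps$. Averaging has three properties.
\begin{enumerate}[(a)]
\item It commutes with morphisms and fixes invariant sections.
\item If $\av(\eps^ms)=0$ for all $m\in\Z$, then $s=0$. Indeed, all Fourier
coefficients of $t\mapsto\Fr_t(s)$ vanish.
\item The section $s'=\av(s)$ extends uniquely to an element of $\Gamma_F(\M)$.
Indeed, $\Fr_t(s')=s'$ for $|t|=1$. By holomorphy and the group law, the germ
$\Fr_t(s')_x$ is then locally constant on $\{t\,;\,T_tx\in\Omega\}$. This set is
nonempty and connected by \eqref{eq:contract}, so the sections $\Fr_t(s')$ glue.
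\end{enumerate}

\subsection{A criterion for affinity}

\subsubsection{}
Let $\pi\colon X\to S$ be a projective morphism of complex spaces and let $L$ be
a relatively ample line bundle. Let $S_0\subset S$ be a relatively compact Stein
open subset such that $\Omega=\pi^{-1}(S_0)$ satisfies \eqref{eq:contract}.

\begin{theorem}\label{th:crit}
Suppose that for each $k>0$ there is a right $\tA(0)$-module $\SP_k(0)$, locally
free of rank one, with $\SP_k(0)/\eps\SP_k(0)\simeq L^k$. Put
$\SP_k=\SP_k(0)[\eps^{-1}]$, and suppose that each of the right modules $\tA$ and
$\SP_k$ is a direct summand of a finite sum of copies of the other.

Then $\Gamma_F$ is an equivalence from $\Mod_F^\good(\tA)$ to the category of
finitely presented modules over $R=\Gamma_F(\tA)$, with quasi-inverse
$\tA\otimes_R-$.
\end{theorem}

The proof uses the theorem of Grauert and Remmert
\cite[Ch.~IV, Theorem 2.1]{BS}. Combined with Cartan's Theorems A and B, it says
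the following. If $\SF$ is a coherent $\CO$-module defined near
$\pi^{-1}(\overline{S_0})$, then for $k\gg0$ we have
$H^1(\Omega,L^k\otimes\SF)=0$, and $(L^k\otimes\SF)|_\Omega$ is generated by its
sections over $\Omega$.

\begin{lemma}\label{lem:van}
Let $\N$ be a coherent $\tA(0)$-module without $\eps$-torsion, defined near
$\pi^{-1}(\overline{S_0})$, and let $\N_k=\SP_k(0)\otimes_{\tA(0)}\N$. For
$k\gg0$, we have $H^1(\Omega,\N_k)=0$, and the image of $\Gamma(\Omega,\N_k)$
generates $\N_k/\eps\N_k$ on $\Omega$.
\end{lemma}

\begin{proof}
We have $\N_k/\eps\N_k\simeq L^k\otimes(\N/\eps\N)$. Take $k$ as in the theorem
just quoted. Cover $\Omega$ by Stein open subsets on which $\SP_k(0)$ is trivial.
On each of them $\N_k\simeq\N$ is acyclic, so this cover computes
$H^1(\Omega,\N_k)$. A \v Cech $1$-cocycle $\gamma$ is a coboundary modulo $\eps$.
Hence $\gamma=d\beta_0+\eps\gamma_1$ with $\gamma_1$ a cocycle, and iteration
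gives $\gamma=d(\sum_r\eps^r\beta_r)$. Thus $H^1(\Omega,\N_k)=0$. It follows that
every section of $\N_k/\eps\N_k$ over $\Omega$ lifts to $\N_k$.
\end{proof}

\subsubsection{Proof of Theorem \ref{th:crit}}
For each $k$, the hypothesis provides finitely many morphisms
$a_i,a'_i\colon\SP_k\to\tA$ and global sections $b_i,b_i'$ of $\SP_k$ such that
$$\textstyle\sum_ia_i(b_i)=1,\qquad\sum_ib'_i\,a'_i(v)=v\quad(v\in\SP_k).$$

We first show that $\Gamma_F$ is exact. Let $\M\to\M'$ be an epimorphism and let
$s'\in\Gamma_F(\M')$. Choose a lattice $\N$ of $\M$ near
$\pi^{-1}(\overline{S_0})$. Let $\N'$ be its image in $\M'$, and let $\SK$ be the
kernel of $\N\to\N'$. Take $k$ with $H^1(\Omega,\SK_k)=0$. Since $\Omega$ is
relatively compact, $b_i\otimes s'$ lies in $\eps^{-r}\Gamma(\Omega,\N'_k)$ for
some $r$. It therefore lifts to a section $v_i$ of $\SP_k\otimes_{\tA}\M$ over
$\Omega$. Then $s=\sum_i(a_i\otimes1)(v_i)$ lifts $s'|_\Omega$, and
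$\av(s)\in\Gamma_F(\M)$ lifts $s'$.

\smallskip
Next we show that $\M$ is a quotient of some $\tA^{\oplus N}$. Take $k$ as in
Lemma~\ref{lem:van} for $\N$. Every $v\in\Gamma(\Omega,\N_k)$ equals
$\sum_ib'_i\otimes(a_i'\otimes1)(v)$. In a local trivialization of $\SP_k(0)$,
the sections $v$ generate $\N$, by Nakayama's lemma. Hence the sections
$(a_i'\otimes1)(v)\in\Gamma(\Omega,\M)$ generate $\M|_\Omega$.

Let $\M_0\subset\M$ be the submodule generated by $\Gamma_F(\M)$. Since $\tA$ is
noetherian, finitely many invariant sections generate $\M_0$ on $\Omega$, and
hence on $X$ by \eqref{eq:contract}. For $s\in\Gamma(\Omega,\M)$, all the
averages $\av(\eps^ms)$ lie in $\M_0$. So $s$ maps to zero in $\M/\M_0$, by
\S\,\ref{sec:av}. Thus $\M_0=\M$ on $\Omega$, and hence on $X$.

\smallskip
Every object therefore has a presentation
$\tA^{\oplus N'}\to\tA^{\oplus N}\to\M\to0$. The adjoint functors
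$\tA\otimes_R-$ and $\Gamma_F$ are right exact, and their unit and counit are
isomorphisms on free objects of finite rank. The theorem follows. \qed

\section{Cherednik algebras and radial parts}\label{sec:H}

\subsection{Dunkl operators}

\subsubsection{}
Let $\ts=\C^n$ and $W=S_n$, with transpositions $s_{ij}$. Let
$\disc=\prod_{i<j}(x_i-x_j)$ and $\ts_\reg=\{\disc\ne0\}$. We take $n\ge2$. (For
$n=1$ the proof is the same, with nothing to extend in \S\,\ref{sec:ext}.) For a
$W$-module $M$, we write $M^{(k)}$ for the subspace on which $W$ acts by
$\det^k$. The ring of algebraic differential operators on an affine variety $Y$
is denoted by $\D(Y)$.

The algebra $H_c$ is generated by $W$ and two polynomial rings
$\C[x_1,\dots,x_n]$ and $\C[y_1,\dots,y_n]$, whose variables $W$ permutes, subject
to
$$[y_i,x_j]=cs_{ij}\quad(i\ne j),\qquad[y_i,x_i]=1-c\sum_{j\ne i}s_{ij}.$$
It is graded by $\deg x_i=1$, $\deg y_i=-1$ and $\deg W=0$. Let $e_0=e$ and
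$e_1=e_{\det}$ be the idempotents of the trivial and sign characters of $W$. The
conditions on the parameter in \cite{KR} are
\begin{gather}
H_ceH_c=H_c,\label{eq:C1}\\
eH_ce_{\det}H_ce=eH_ce\quad\text{and}\quad
e_{\det}H_ceH_ce_{\det}=e_{\det}H_ce_{\det}.\label{eq:C2}
\end{gather}

For $f\in\C[\ts\times\ts^*]$, let $\hat f\in H_c$ be obtained by writing the
$x$'s to the left of the $y$'s. The PBW theorem \cite[Theorem 1.3]{EG} says that
$f\otimes w\mapsto\hat fw$ is a bijection
$\C[\ts\times\ts^*]\otimes\C[W]\to H_c$. It gives bijections
\begin{equation}\label{eq:PBW}
\C[\ts\times\ts^*]^{(j-i)}\iso e_iH_ce_j,\quad f\mapsto\hat fe_j
\qquad(i,j\in\{0,1\}),
\end{equation}
and it shows that $H_c$ and $eH_ce$ are noetherian.

The element $\ysq=\sum y_i^2$ commutes with $W$ and with the $y_i$, hence with
the commutators $[\ysq,x_i]$. Therefore
\begin{equation}\label{eq:nil}
\ad(\ysq)\text{ is locally nilpotent on }H_c.
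\end{equation}

\subsubsection{}\label{sec:Ph}
We embed $H_c$ in $\D(\ts_\reg)\rtimes W$ by the Dunkl operators, taken in the
form
$$y_i=\partial_i+c\sum_{j\ne i}(x_i-x_j)^{-1}s_{ij}.$$
The standard formula for the Dunkl Laplacian (\cite{He}, \cite[\S\,4]{EG}) reads
$\ysq=\sum_i\partial_i^2-\sum_{i\ne j}(x_i-x_j)^{-2}c(c+s_{ij})$. Hence
\begin{equation}\label{eq:CM}
\ysq e_0=K_ce_0,\quad\ysq e_1=K_{c-1}e_1,\qquad\text{where }
K_c=\sum_i\partial_i^2-\sum_{i\ne j}\frac{c(c+1)}{(x_i-x_j)^2}.
\end{equation}
Each $h\in e_iH_ce_j$ equals $P_he_j$ for a unique
$P_h\in\D(\ts_\reg)^{(j-i)}$. For $h'\in e_jH_ce_l$ we have $P_{hh'}=P_hP_{h'}$.

\subsection{Radial parts}

\subsubsection{}
Let $V=\C^n$, $G=\GL(V)$ and $\g=\mathfrak{gl}(V)$. The action of $G$ on
$\g\times V$ gives vector fields $\mu_D(C)$ for $C\in\g$. We put
$$\mu_c(C)=\mu_D(C)+c\tr(C),\qquad q(A,z)=\det(A^{n-1}z,\dots,Az,z).$$
The sign convention is $[\mu_D(C),q]=-\tr(C)q$.

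A matrix with a cyclic vector is a companion matrix in the basis generated by
that vector. So we have an isomorphism
\begin{equation}\label{eq:prod}
\{q\ne0\}\iso G\times\ts/W,\qquad
(A,z)\mapsto\bigl((A^{n-1}z,\dots,z),\ \text{eigenvalues of }A\bigr).
\end{equation}
Here $G$ acts by left translation on the first factor, and $q$ becomes $\det$.
Let $Y\simeq G\times\ts_\reg/W$ be the open subset where the eigenvalues are
distinct.

For $a,b\in\C$ with $a-b\in\Z$, and $P\in\D(\ts_\reg)^{(a-b)}$, define
$$\rho_{a,b}(P)={\det}^{a-b}\boxtimes\bigl(\disc^{-a-1}P\,\disc^{b+1}\bigr)
\in\D(Y).$$
The second factor means $\disc^{b-a}$ times the conjugate of $P$ by the
multivalued function $\disc^{b+1}$. It lies in
$\D(\ts_\reg)^W=\D(\ts_\reg/W)$. The definition gives at once
\begin{equation}\label{eq:rho}
\rho_{a,b}(P)\rho_{b,c}(P')=\rho_{a,c}(PP'),\qquad
\mu_a(C)\rho_{a,b}(P)=\rho_{a,b}(P)\mu_b(C).
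\end{equation}
Dilations of $\g\times V$ act on each factor of \eqref{eq:prod} separately, and
$\deg q=\deg\disc+n$. Hence, for homogeneous $P$,
\begin{equation}\label{eq:deg}
\deg\rho_{a,b}(P)=\deg P+n(a-b).
\end{equation}

\subsubsection{}
Let $\Delta_\g=\sum_{i,j}\partial_{A_{ij}}\partial_{A_{ji}}$. The following
formula is well known (see \cite[Proposition 6.2]{EG} and
\cite[Proposition 5.4.1]{BFG}).

\begin{lemma}\label{lem:rad}
We have $\Delta_\g\equiv\rho_{c,c}(K_c)$ modulo $\D(Y)\mu_c(\g)$.
\end{lemma}

\begin{proof}
Modulo this left ideal, every operator on $Y$ is congruent to one that
differentiates only along $\ts_\reg/W$. The ideal kills the local functions
$q^cf$, where $f$ is a function of the eigenvalues. So it suffices to compare the
two operators on these functions. By $G$-invariance, we may do so at
$A=\diag(x)$.

The function $q^{-c}\Delta_\g(q^c)$ is regular and $G$-invariant on $\{q\ne0\}$.
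By \eqref{eq:prod} it is a polynomial on $\ts/W$. It has degree $-2$, so it is
zero.

Put $\ell_i=\partial_i\log\disc=\sum_{j\ne i}(x_i-x_j)^{-1}$. The $i$-th
eigenvalue of $\diag(x)+C$ is
$$x_i+C_{ii}+\sum_{j\ne i}\frac{C_{ij}C_{ji}}{x_i-x_j}+O(C^3),$$
and $q(\diag(x),z)=\disc\,z_1\cdots z_n$. The Leibniz rule now gives
$$q^{-c}\Delta_\g(q^cf)=\sum_i\bigl(\partial_i^2+2(c+1)\ell_i\partial_i\bigr)f.$$
The operator on the right is $\disc^{-c-1}K_c\,\disc^{c+1}$, because
$\sum_i\ell_i^2=-\sum_i\partial_i(\ell_i)=\sum_{i\ne j}(x_i-x_j)^{-2}$.
\end{proof}

\section{Sections on the Hilbert scheme}\label{sec:Hilb}

\subsection{Polar parts}

\subsubsection{}\label{sec:geo}
The facts recalled in this paragraph are standard; see \cite[Ch.~1]{Na},
\cite{Fo} and \cite[\S\,3]{Ha}. Write points of $T^*(\g\times V)$ as
$(A,B,z,\zeta)$, using the trace form on $\g$. Let $\X$ be the open subset where
$\C\langle A,B\rangle z=V$. The moment map is a submersion on $\X$, with zero
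fibre
$$Z=\{(A,B,z,0)\in\X\,;\,[A,B]=0\}.$$
This is a principal $G$-bundle $p\colon Z\to X$ over the connected manifold
$X=\Hilb^n\C^2$.

Let $L$ be the determinant of the tautological bundle. Sections of $L^k$ are
functions $\phi$ on $Z$ with $\phi(g\,\cdot)=\det(g)^k\phi$. The bundle $L$ is
ample. It is generated by the sections
$s_\lambda=\det(A^iB^jz)_{(i,j)\in\lambda}$, where $\lambda$ runs over the
$n$-element subsets of $\Z_{\ge0}^2$.

The Hilbert--Chow morphism $\pi\colon X\to S=(\ts\times\ts^*)/W$ is projective.
Its exceptional locus $E$ is an irreducible hypersurface, and
$X\setminus E=(\ts\times\ts^*)_\reg/W$. Here $(\ts\times\ts^*)_\reg$ is the locus
where $W$ acts freely; its complement has codimension $2$. We evaluate sections
at the points
\begin{equation}\label{eq:slice}
\bigl(\diag(x),\diag(y),(1,\dots,1),0\bigr)\in Z.
\end{equation}
This identifies sections of $L^k$ off $E$ with functions $f(x,y)$ on which $W$
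acts by $\det^k$.

Consider a point of $S$ where exactly two of the $n$ points coincide, say the
first two. Put $x_{12}=x_1-x_2$ and $y_{12}=y_1-y_2$. Near the fibre over this
point, $X$ is the product of a polydisc and the minimal resolution of
$\C^2/\pm1$. The latter has two charts, with coordinates
\begin{equation}\label{eq:charts}
(y_{12}/x_{12},\ x_{12}^2)\qquad\text{and}\qquad(x_{12}/y_{12},\ y_{12}^2).
\end{equation}
In each chart, $E$ is the zero set of the second coordinate. The bundle $L$ is
generated by $x_{12}$ on the first chart and by $y_{12}$ on the second.

\subsubsection{}
Let $\iota\colon U=(\ts_\reg\times\ts^*)/W\hookrightarrow X$ be the open
embedding. The sheaf of polar parts of $L^k$ is
$$\SQ_k=\iota_*\iota^{-1}L^k/L^k.$$
Essential singularities are allowed. The flow $(A,B,z,0)\mapsto(A+2tB,B,z,0)$ on
$Z$ commutes with $G$. Differentiation along it therefore defines an operator
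$\xi$ on $L^k$ and on $\SQ_k$. Off $E$ we have $\xi=2\sum_iy_i\partial_{x_i}$.

\begin{lemma}\label{lem:polar}
For $k\le1$, the operator $\xi$ is injective on $\Gamma(X,\SQ_k)$.
\end{lemma}

\begin{proof}
Let $\xi\tau=0$. By Hartogs' theorem, a local section of $\SQ_k$ is zero if it
vanishes outside an analytic subset of codimension $2$.

In $X\setminus E$, the complement of $U$ is locally a union of hyperplanes
$x_i=x_j$. Take a point that lies on only one of them. At this point
$\xi(x_i-x_j)=2(y_i-y_j)\ne0$. So there are local coordinates in which
$\xi=\partial_t$ and the hyperplane is $t=0$. The operator $\partial_t$ is
injective on principal parts $\sum_{l\ge1}f_lt^{-l}$, where the $f_l$ are
functions of the other coordinates. Hence $\tau$ vanishes on $X\setminus E$.

Thus $\tau$ is locally represented by sections of $L^k$ defined off $E$. Put
$v=y_{12}/x_{12}$. In the two charts \eqref{eq:charts}, the principal parts of
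$\tau$ have the form
$$\sum_{l\ge1}f_l(v)\,x_{12}^{k-2l}\qquad\text{and}\qquad
\sum_{l\ge1}g_l(1/v)\,y_{12}^{k-2l}.$$
For each fixed point of the polydisc, $f_l$ and $g_l$ are entire functions. On
the overlap we get $f_l(v)=v^{k-2l}g_l(1/v)$. Since $k-2l<0$, Liouville's theorem
gives $f_l=g_l=0$. As $E$ is irreducible, the part of $E$ that we have not
treated has codimension at least $2$ in $X$. So $\tau=0$.
\end{proof}

\begin{remark}
The lemma fails for $k=2$. The function $1$ is killed by $\xi$, and as a section
of $L^2$ it has a pole along $E$. This is why the parameter is moved one step at
a time.
\end{remark}

\subsection{Quantized line bundles}

\subsubsection{}
We recall the definition of $\A_c$ from \cite[\S\S\,4.2 and 4.3.2]{KR}. Let $\W$
be the restriction to $\X$ of the standard W-algebra of $T^*(\g\times V)$. A
differential operator $P$ of order at most $r$ gives a section $\h^rP$ of
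$\W(0)$, whose symbol is the order $r$ symbol of $P$. Let $\SL_c=\W/\W\mu_c(\g)$,
and let $u_c$ be the class of $1$. This module is supported on $Z$, and
$\sigma(Pu_c)=\sigma(P)|_Z$ identifies $\W(0)u_c/\h\W(0)u_c$ with $\CO_Z$.

For $a-b\in\Z$, put
$$\A_{a,b}=p_*\shom_\W(\SL_a,\SL_b)=\{s\in p_*\SL_b\,;\,\mu_a(\g)s=0\},$$
and $\A_{a,b}(0)=\A_{a,b}\cap p_*(\W(0)u_b)$. In \cite{KR} one twists by
$\det(V)^{a-b}$ and takes $G$-invariants; this gives the same sheaf because $G$
is connected. Composition gives associative products
$$\A_{a,b}\times\A_{b,c}\to\A_{a,c},\qquad(Pu_b)\cdot s=Ps.$$

Dilations of $\g\times V$, together with $\h\mapsto t^2\h$, act on $\W$. They act
on $\SL_b$ so as to fix $u_b$. We let $\Fr_t$ act on $\A_{a,b}$ by $t^{-n(a-b)}$
times this action. This is compatible with products, and it covers the action on
$X$ induced by dilations of $\C^2$.

The sheaf $\A_c=\A_{c,c}$ is the quantum Hamiltonian reduction of $\W$ by a free
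and proper action. It is a W-algebra on $X$ with F-action and with symbol map
$\sigma$ (\cite[\S\,2.5]{KR}; see also \cite[\S\,3.4]{BPW}). We put
$\tA_{a,b}=\A_{a,b}[\eps]$ and $\tA_{a,b}(0)=\A_{a,b}(0)[\eps]$.

\subsubsection{}\label{sec:triv}
Let $Q\in\W(0)$ be the operator with total symbol $s_\lambda$. Total symbols are
equivariant for linear changes of coordinates, so $\mu_a(C)Q=Q\mu_{a-1}(C)$.
Where $s_\lambda\ne0$, the operator $Q$ is invertible in $\W(0)$. There,
$Q^{a-b}u_b\in\A_{a,b}(0)$ and $Q^{b-a}u_a\in\A_{b,a}(0)$ are inverse to each
other. Hence $\A_{a,b}(0)$ is locally free of rank one over $\A_b(0)$, and
$$\sigma\colon\A_{a,b}(0)/\h\A_{a,b}(0)\iso L^{a-b}.$$
On symbols, $\Fr_t$ sends $\phi$ to
$t^{-n(a-b)}\phi(tA,tB,tz,0)=\phi(tA,tB,z,0)$. Off $E$, this is the map
$f(x,y)\mapsto f(tx,ty)$.

\subsection{Extension of sections}\label{sec:ext}

\subsubsection{}
Since $\Delta_\g$ is $G$-invariant, $\Delta_a=\Delta_\g u_a$ is a global section
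of $\A_a$. Define an endomorphism $\delta$ of the sheaf $\A_{a,b}$ by
$$\delta(s)=\h\,(\Delta_a\cdot s-s\cdot\Delta_b),\qquad\text{that is,}\qquad
\delta(Pu_b)=\h[\Delta_\g,P]u_b.$$
The symbol of $\h^2\Delta_\g$ is $\tr(B^2)$, whose Hamiltonian flow is
$A\mapsto A+2tB$. So $\delta$ preserves $\A_{a,b}(0)$, and
$\sigma\circ\delta=\xi\circ\sigma$.

\begin{prop}\label{prop:ext}
Let $k=a-b$ be an integer with $k\le1$. If $s\in\Gamma(U,\A_{a,b}(0))$ satisfies
$\delta^m(s)=0$ for some $m$, then $s$ extends uniquely to a section of
$\A_{a,b}(0)$ on $X$.
\end{prop}

\begin{proof}
By \S\,\ref{sec:triv}, $X$ is covered by open subsets $X_\alpha$ with
$\C[[\h]]$-linear isomorphisms $\A_{a,b}(0)|_{X_\alpha}\simeq\CO_{X_\alpha}[[\h]]$
that lift trivializations of $L^k$. Write $s=\sum_r\h^rf_{\alpha,r}$ on
$X_\alpha\cap U$. Since $U$ is dense, extensions are unique and local extensions
glue. So we must show that every $f_{\alpha,r}$ extends to $X_\alpha$.

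Suppose not, and let $r$ be the least index for which this fails for some
$\alpha$. Then for every $\alpha$ we can write
$$s=s_\alpha+\h^rv_\alpha,\qquad s_\alpha\in\Gamma(X_\alpha,\A_{a,b}(0)),\quad
v_\alpha\in\Gamma(X_\alpha\cap U,\A_{a,b}(0)),$$
where $\sigma(v_\alpha)$ is given by $f_{\alpha,r}$. We have
$$\h^r(v_\alpha-v_\beta)=s_\beta-s_\alpha,\qquad
\h^r\delta^m(v_\alpha)=-\delta^m(s_\alpha).$$
A section $v$ extends whenever $\h^rv$ does, as one sees on coefficients. Hence
$v_\alpha-v_\beta$ extends to $X_\alpha\cap X_\beta$, and $\delta^m(v_\alpha)$
extends to $X_\alpha$. The first fact says that the symbols $\sigma(v_\alpha)$
define a global section $\tau$ of $\SQ_k$. The second says that $\xi^m\tau=0$. By
Lemma~\ref{lem:polar} we have $\tau=0$. So every $f_{\alpha,r}$ extends, a
contradiction.
\end{proof}

\subsubsection{}
We can now identify the four spaces \eqref{eq:four}. No condition on $c$ is
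needed.

\begin{theorem}\label{th:sections}
For every $c\in\C$, there are linear isomorphisms
$$\Phi\colon e_iH_ce_j\iso\Gamma_F(\tA_{c-i,\,c-j})\qquad(i,j\in\{0,1\})$$
that are compatible with products and send $e_i\in e_iH_ce_i$ to $1$. In
particular,
$$eH_ce\simeq\Gamma_F(\tA_c)=\End_{\Mod_F^\good(\tA_c)}(\tA_c)^\opp.$$
\end{theorem}

\begin{proof}
Put $a=c-i$, $b=c-j$ and $k=a-b\in\{-1,0,1\}$. On $p^{-1}(U)$ the matrix $A$ has
distinct eigenvalues. So $B$ is a polynomial in $A$, and $z$ is cyclic for $A$.
Thus $p^{-1}(U)\subset T^*Y$, and by \eqref{eq:rho} we may define
$$\Psi(h)=\rho_{a,b}(P_h)u_b\in\Gamma(U,\A_{a,b})\qquad(h\in e_iH_ce_j).$$
The maps $\Psi$ respect products and units. By \eqref{eq:CM} and
Lemma~\ref{lem:rad}, they send $\ysq e_i$ to $\Delta_{c-i}$. Hence
$$\delta(\Psi(h))=\h\,\Psi([\ysq,h]).$$
By \eqref{eq:nil}, a power of $\delta$ kills $\Psi(h)$. Apply
Proposition~\ref{prop:ext} to $\h^r\Psi(h)$, where $r$ is the order of $P_h$. It
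shows that $\Psi(h)$ extends to $X$. The extensions respect products, by
uniqueness.

If $h$ has degree $d$, then $\Fr_t\Psi(h)=t^d\Psi(h)$ by \eqref{eq:deg}. So
$\Phi(h)=\eps^{-d}\Psi(h)$ is invariant. This defines $\Phi$, and it remains to
prove that $\Phi$ is bijective.

\smallskip
Let $f\in\C[\ts\times\ts^*]^{(k)}$ be homogeneous of degree $m$ in $(x,y)$. We
claim that
\begin{equation}\label{eq:symb}
\eps^m\Phi(\hat fe_j)\text{ lies in }\tA_{a,b}(0)\text{ and has symbol }f.
\end{equation}
We may assume that $f$ is also homogeneous of degree $r$ in $y$. Then
$h=\hat fe_j$ has degree $m-2r$, so $\eps^m\Phi(h)=\h^r\Psi(h)$. The operator
$P_h$ has order $r$ and principal symbol $f$. For $x\in\ts_\reg$, the covector
\eqref{eq:slice} is the pull-back of $\sum y_i\,dx_i$ by the eigenvalue map, and
$q=\disc$ at its base point. So the principal symbol of $\rho_{a,b}(P_h)$ at this
covector is $q^k\disc^{-k}f=f$. This proves \eqref{eq:symb}. With
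\eqref{eq:PBW}, it shows that $\Phi$ is injective.

Let $s\in\Gamma_F(\tA_{a,b})$ be nonzero. As $X$ is connected, there is a unique
$m\in\Z$ such that $\eps^ms$ lies in $\tA_{a,b}(0)$ and has a nonzero symbol. Off
$E$, this symbol is a holomorphic function $f$ on $(\ts\times\ts^*)_\reg$ that is
homogeneous of degree $m$. By Hartogs' theorem, $f$ extends to $\ts\times\ts^*$.
So $m\ge0$ and $f\in\C[\ts\times\ts^*]^{(k)}$. By \eqref{eq:symb}, the section
$s-\Phi(\hat fe_j)$ is zero or has a smaller $m$. Induction on $m$ shows that $s$
is in the image of $\Phi$.
\end{proof}

\begin{remark}
We have $\Phi(\ysq e)=\h\Delta_\g u_c$, and $\Phi(fe)=\h^{-d/2}f(A)u_c$ for
$f\in\C[\ts]^W=\C[\g]^G$ of degree $d$. These are the formulas that define the
map $eH_ce\to\Gamma_F(\tA_c)$ in \cite[\S\,4.3.3]{KR}. So the functors below are
those of \cite{KR}.
\end{remark}

\subsection{The equivalences}\label{sec:main}

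We write $\Mod_\coh(R)$ for the category of finitely generated modules over a
noetherian ring $R$.

\begin{theorem}[{\cite[Theorem 4.9]{KR}}]\label{th:main}
Suppose that \eqref{eq:C2} holds at each of the parameters $c+1,c+2,\dots$. Then
the functor
$$\Mod_F^\good(\tA_c)\to\Mod_\coh(eH_ce),\qquad
\M\mapsto\Hom_{\Mod_F^\good(\tA_c)}(\tA_c,\M),$$
is an equivalence, with quasi-inverse $M\mapsto\tA_c\otimes_{eH_ce}M$. It sends
$\tA_c$ to $eH_ce$ and $\tA_{c,c-1}$ to $eH_ce_{\det}$.
\end{theorem}

\begin{proof}
Put $\Gamma_{a,b}=\Gamma_F(\tA_{a,b})$. Write $a\sim b$ if
$1\in\Gamma_{a,b}\Gamma_{b,a}$ and $1\in\Gamma_{b,a}\Gamma_{a,b}$, where a product
of spaces means the span of the products of their elements. This relation is
transitive. By Theorem~\ref{th:sections}, condition \eqref{eq:C2} at $c+m$ says
that $c+m\sim c+m-1$. Hence $c+k\sim c$ for all $k>0$.

Left multiplication by elements of $\Gamma_{c+k,c}$ and $\Gamma_{c,c+k}$ now
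exhibits each of the right $\tA_c$-modules $\tA_c$ and $\tA_{c+k,c}$ as a direct
summand of a finite sum of copies of the other. By \S\,\ref{sec:triv}, we can
apply Theorem~\ref{th:crit} with $\SP_k(0)=\tA_{c+k,c}(0)$, taking for $S_0$ the
image of the unit ball of $\ts\times\ts^*$. Finally, Theorem~\ref{th:sections}
identifies $\Gamma_{c,c}$ with the noetherian ring $eH_ce$, and $\Gamma_{c,c-1}$
with $eH_ce_{\det}$.
\end{proof}

Suppose that \eqref{eq:C1} holds. Then $eH_c$ is a projective generator of
$\Mod_\coh(eH_ce)$, and $\Hom_{eH_ce}(eH_c,-)$ is an equivalence onto
$\Mod_\coh(H_c)$. Put
$$\SE=\tA_c\otimes_{eH_ce}eH_c,\qquad\B_c=\send_{\tA_c}(\SE)^\opp.$$
In $\Mod_F^\good(\tA_c)$, each of $\SE$ and $\tA_c$ is a direct summand of a
finite sum of copies of the other. So $\shom_{\tA_c}(\SE,-)$ is a Morita
equivalence from $\tA_c$-modules to $\B_c$-modules, compatible with F-actions.
The good $\B_c$-modules are those that correspond to good $\tA_c$-modules.

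\begin{theorem}[{\cite[Theorem 4.10]{KR}}]\label{th:H}
Suppose that \eqref{eq:C1} holds at $c$ and that \eqref{eq:C2} holds at each of
$c+1,c+2,\dots$. Then the functor
$$\Mod_F^\good(\B_c)\to\Mod_\coh(H_c),\qquad
\N\mapsto\Hom_{\Mod_F^\good(\B_c)}(\B_c,\N),$$
is an equivalence, with quasi-inverse $M\mapsto\B_c\otimes_{H_c}M$.
\end{theorem}

\begin{proof}
The functor sends $\N=\shom_{\tA_c}(\SE,\M)$ to
$$\Hom_{\Mod_F^\good(\tA_c)}(\SE,\M)=\Hom_{eH_ce}(eH_c,\Gamma_F(\M)).$$
By Theorem~\ref{th:main}, it is a composite of three equivalences. Its left
adjoint $\B_c\otimes_{H_c}-$ is therefore a quasi-inverse.
\end{proof}

\begin{remark}
As in \cite{KR}, the hypotheses can be made numerical by a known result that
plays no part in the proofs above: \eqref{eq:C1} holds unless $c=-r/d$ for
integers $0<r<d\le n$ (\cite[\S\,3]{GS} and \cite[\S\,4]{BE}). The isomorphism
$H_c\simeq H_{-c}$ given by $w\mapsto\det(w)w$ exchanges $e$ and $e_{\det}$. So
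\eqref{eq:C2} holds unless $c=\pm r/d$ for such $r$ and $d$. Theorems
\ref{th:main} and \ref{th:H} therefore apply unless $c$ is a negative rational
number whose reduced denominator lies between $2$ and $n$. In particular, they
apply when $c\notin\frac1{n!}\Z_{<0}$.
\end{remark}

\begin{thebibliography}{BPW}

\bibitem[BS]{BS} C.~B\u anic\u a and O.~St\u an\u a\c sil\u a,
\emph{Algebraic methods in the global theory of complex spaces}, Wiley, 1976.

\bibitem[BB]{BB} A.~Beilinson and J.~Bernstein,
\emph{Localisation de $\g$-modules},
C.~R. Acad. Sci. Paris \textbf{292} (1981), 15--18.

\bibitem[BC]{BC} Yu.~Berest and O.~Chalykh,
\emph{Deformed Calogero--Moser operators and ideals of rational Cherednik
algebras}, arXiv:2002.08691.

\bibitem[BE]{BE} R.~Bezrukavnikov and P.~Etingof,
\emph{Parabolic induction and restriction functors for rational Cherednik
algebras}, Selecta Math. \textbf{14} (2009), 397--425.

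\bibitem[BFG]{BFG} R.~Bezrukavnikov, M.~Finkelberg and V.~Ginzburg,
\emph{Cherednik algebras and Hilbert schemes in characteristic $p$},
Represent. Theory \textbf{10} (2006), 254--298.

\bibitem[BPW]{BPW} T.~Braden, N.~Proudfoot and B.~Webster,
\emph{Quantizations of conical symplectic resolutions I: local and global
structure}, arXiv:1208.3863.

\bibitem[EG]{EG} P.~Etingof and V.~Ginzburg,
\emph{Symplectic reflection algebras, Calogero--Moser space, and deformed
Harish-Chandra homomorphism}, Invent. Math. \textbf{147} (2002), 243--348.

\bibitem[Fo]{Fo} J.~Fogarty,
\emph{Algebraic families on an algebraic surface II},
Amer. J. Math. \textbf{95} (1973), 660--687.

\bibitem[GG]{GG} W.~L.~Gan and V.~Ginzburg,
\emph{Almost-commuting variety, $\D$-modules, and Cherednik algebras},
Int. Math. Res. Pap. (2006), Art.~26439.

\bibitem[GGS]{GGS} V.~Ginzburg, I.~Gordon and J.~T.~Stafford,
\emph{Differential operators and Cherednik algebras}, arXiv:0803.3349.

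\bibitem[GS]{GS} I.~Gordon and J.~T.~Stafford,
\emph{Rational Cherednik algebras and Hilbert schemes},
Adv. Math. \textbf{198} (2005), 222--274.

\bibitem[Ha]{Ha} M.~Haiman,
\emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture},
J. Amer. Math. Soc. \textbf{14} (2001), 941--1006.

\bibitem[He]{He} G.~J.~Heckman,
\emph{A remark on the Dunkl differential-difference operators}, in
Harmonic analysis on reductive groups, Progr. Math. \textbf{101},
Birkh\"auser, 1991, 181--191.

\bibitem[HK]{HK} R.~Hotta and M.~Kashiwara,
\emph{The invariant holonomic system on a semisimple Lie algebra},
Invent. Math. \textbf{75} (1984), 327--358.

\bibitem[KR]{KR} M.~Kashiwara and R.~Rouquier,
\emph{Microlocalization of rational Cherednik algebras},
Duke Math. J. \textbf{144} (2008), 525--573; arXiv:0705.1245.

\bibitem[KS]{KS} M.~Kashiwara and P.~Schapira,
\emph{Deformation quantization modules}, Ast\'erisque \textbf{345} (2012);
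arXiv:1003.3304.

\bibitem[Lo]{Lo} I.~Losev,
\emph{Abelian localization for cyclotomic Cherednik algebras}, arXiv:1402.0224.

\bibitem[MN1]{MN1} K.~McGerty and T.~Nevins,
\emph{Derived equivalence for quantum symplectic resolutions}, arXiv:1108.6267.

\bibitem[MN2]{MN2} K.~McGerty and T.~Nevins,
\emph{Compatibility of $t$-structures for quantum symplectic resolutions},
Duke Math. J. \textbf{165} (2016), 2529--2585.

\bibitem[Na]{Na} H.~Nakajima,
\emph{Lectures on Hilbert schemes of points on surfaces},
Univ. Lecture Ser. \textbf{18}, Amer. Math. Soc., 1999.

\bibitem[Sl]{Sl} A.~Slipper,
\emph{Geometrization of the Schr\"odinger model for the minimal representation
of an even orthogonal group: the de Rham setting}, arXiv:2604.11023.

\end{thebibliography}

\end{document}
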